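\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,textwidth=15cm,textheight=23cm,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Well-Posedness for Singular Fractional SDEs with Superlinear Dissipation}
\author{Claude}
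\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stochastic differential equations with additive fractional noise
and drift $F+b$, where $b\in\mathcal C^\gamma$ may be a distribution and $F$
is dissipative with growth of order $k>1$. Dareiotis, Haress and L\^e
recently proved existence, uniqueness and temporal regularity for such
equations by developing Malliavin calculus for the flow of $F$. We give a
short proof of their theorem, including the comparison with the flow that is
uniform in the starting point. The proof combines Gaussian smoothing, a single
stochastic sewing estimate and Gr\"onwall arguments. It uses only one
derivative of $F$, and it shows that their condition
$H+1/(k-1)>(1-\gamma)H/2$ can be removed from the theorem.
\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60H10, 60G22, 60H50.

\tableofcontents

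\section{Introduction}

Fix $d\ge1$, $T>0$ and $H\in(0,1)$. This paper concerns the equation
\begin{align}\label{eq:sde}
 dX_t=F(X_t)\,dt+b(X_t)\,dt+dV_t+dB_t,\qquad t\in[0,T],
\end{align}
in $\R^d$. The noise $B$ is a Riemann--Liouville process with Hurst parameter
$H$. The initial condition $X_0$ and the continuous path $V$ are known at time
zero. The field $F$ is dissipative and grows like $|x|^k$ with $k>1$, and $b$
lies in a Besov--H\"older space $\mathcal C^\gamma$ whose order may be
negative. If $V$ is the contribution of the past in the Mandelbrot--Van Ness
representation, then $V+B$ is a fractional Brownian motion.

\paragraph{Regularisation by noise.}
For $F=0$, the theory begins with Nualart and Ouknine \cite{NO}. Catellier and
Gubinelli \cite{CG} reached distributional drifts in the range
$\gamma>1-1/(2H)$. Much of the later work relies on L\^e's stochastic sewing
lemma \cite{Le}. In particular, Galeati and Gerencs\'er \cite{GG} and
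Butkovsky, L\^e and Mytnik \cite{BLM} obtain uniqueness by viewing the
difference of two solutions as the solution of a linear Young equation.

\paragraph{Dissipative stochastic equations.}
For $b=0$, equation \eqref{eq:sde} can be solved path by path, and its
long-time behaviour was studied by Hairer \cite{Hairer}. Superlinear damping
makes solutions come down from infinity: at positive times they satisfy
bounds that do not involve the initial condition. See \cite{BCMW} for such
bounds with rough driving signals.

\paragraph{The combined regime.}
A singular drift together with a globally Lipschitz $F$ is treated in
\cite{DHL25,MM}. The superlinear case is due to Dareiotis, Haress and L\^e
\cite{DHL26}, and theirs is the only proof we know. Their main theorem
\cite[Theorem~2.8]{DHL26} gives a solution, its temporal regularity, a
conditional comparison with the flow obtained by deleting $b$, and uniqueness
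among solutions obeying that comparison. The proof develops higher-order
Malliavin derivatives of the flow, non-degeneracy of affine combinations of
flows, and integration by parts for two- and four-point differences. These
feed into three sewing arguments and an iteration over an optimised mesh. The
last step requires
\begin{align}\label{eq:compat}
 H+\frac1{k-1}>\frac{(1-\gamma)H}2,
\end{align}
and the authors ask whether this condition can be dropped.

\paragraph{Main results.}
Theorem~\ref{thm:main} below contains \cite[Theorem~2.8]{DHL26}. It does not
assume \eqref{eq:compat}, it only requires $F\in C^1$, and it gives uniqueness
in a class defined by fewer conditions. Apart from classical facts (heat kernel
bounds, Kolmogorov's criterion and Young's inequality), the proof quotes only
the stochastic sewing lemma. The separate stability theorem with a rate,
\cite[Theorem~2.9]{DHL26}, is not treated here.

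\paragraph{Main difficulties and strategy.}
The heart of the matter is a bound on $K=\int_0^\cdot b(X_r)\,dr$ for smooth
$b$, depending only on $\|b\|_{\mathcal C^\gamma}$ and uniform in the starting
point. Two observations give it.

First, we centre $X$ at the solution $y$ of the equation with both $b$ and $B$
deleted, and write $X=y+B+\psi$. However fast $y$ moves, it is deterministic,
so it does not interfere with Gaussian smoothing. Coming down from infinity
makes the relevant Lipschitz constant of $F$ at time $r$ of order $1/r$. This
is harmless on intervals $[r,2r]$, and the estimates on such intervals can be
summed. Malliavin calculus is therefore not needed.

Second, the increments of $\psi$ depend superlinearly on $K$, which seems to
prevent the estimate from closing. Dissipation shows that the dependence is at
most quadratic, whatever the value of $k$: an increment over a time $\delta$ is
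controlled by $z+z^2$, where $z=[K]_{C^{1/2}}\,\delta^{1/2}$. Sewing only sees
this increment truncated at the size $\delta^H$ of the noise. After truncation
the dependence is sublinear, and the estimate closes at once.

With this bound in hand, convergence of the smooth approximations and
uniqueness are needed only in probability. A pathwise Young estimate then
suffices, and its constant need not be integrable. This is why
\eqref{eq:compat} disappears.

The framework and the restarting of the equation are those of \cite{DHL26}.
The linearisation in Section~\ref{sec:stab} is the method of \cite{GG,BLM}; see
also \cite[Section~4]{Le}. The lemmas of Sections~\ref{sec:prelim}
and~\ref{sec:flow} are known or are variants of known results, and we give
their sources there. The main new ingredient is the proof of
Proposition~\ref{prop:key}.

\paragraph{Organisation of the paper.}
Section~\ref{sec:framework} states the theorem. Sections~\ref{sec:prelim}
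and~\ref{sec:flow} contain the probabilistic and deterministic tools.
Section~\ref{sec:apriori} proves the a priori bounds, and
Section~\ref{sec:proof} deduces the theorem.

\section{Framework and main results}\label{sec:framework}

\subsection{Notation}

We work on a filtered probability space
$(\Omega,\mathcal F,(\mathcal F_t),\PP)$ with the usual conditions, carrying a
$d$-dimensional $(\mathcal F_t)$-Wiener process $W$. We abbreviate
$\EE[\,\cdot\mid\mathcal F_s]$ to $\EE^s$ and $f_t-f_s$ to $f_{s,t}$. The
initial time $t_0$ of \cite{DHL26} is set to zero by a time shift. For
$0\le s\le t$, put
\[
 B^s_t:=c_H\int_s^t(t-r)^{H-\frac12}\,dW_r,\qquad B:=B^0,\qquad
 \bar B^s_t:=B_{s,t}-B^s_t=\EE^sB_{s,t},
\]
where $c_H$ is the Mandelbrot--Van Ness constant and $c_{1/2}=1$. The process
$B^s_{s+\cdot}$ is independent of $\mathcal F_s$ and has the law of $B$. We
write $\zeta:=V+B$ for the total signal and $w^s:=V+\bar B^s$ for its
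$\mathcal F_s$-measurable part, so that
\begin{align}\label{eq:restart}
 \zeta_{s,t}=w^s_{s,t}+B^s_t,\qquad s\le t.
\end{align}

For an interval $I$, the suprema of $|f_{s,t}|/(t-s)^\eta$ and of
$\|f_{s,t}\|_{L_m}/(t-s)^\eta$ over $s<t$ in $I$ are denoted by
$[f]_{C^\eta(I)}$ and $[f]_{C^\eta(I;L_m)}$. When $I=[0,T]$, we write
$[f]_{C^\eta}$ and $[f]_{C^\eta L_m}$.

Let $P_\delta=e^{\delta\Delta}$ be the heat semigroup. For $\nu<0$, the space
$\mathcal C^\nu$ consists of the tempered distributions with
$\|f\|_{\mathcal C^\nu}:=\sup_{\delta\in(0,1]}\delta^{-\nu/2}\|P_\delta f\|_\infty<\infty$.
The space $\mathcal C^0$ consists of the bounded measurable functions, and
$\mathcal C^\nu$, $\nu\in(0,1)$, of the bounded $\nu$-H\"older functions.
Functions in $C_b^\infty$ are smooth and bounded together with all their
derivatives.

Constants $C$, including those implicit in $\lesssim$, may change from line to
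line. They may depend on $d,H,\gamma,T$, on the constants
$k,\kappa_1,\dots,\kappa_4,\Xi$ below, and on the exponents in the statement at
hand. In Sections~\ref{sec:stab} and~\ref{sec:proof}, they may also depend on
the moments of $X_0$ and $V$.

\subsection{Definition of a solution}

\begin{definition}\label{def:sol}
A continuous adapted process $X$ solves \eqref{eq:sde} if the process
\begin{align}\label{eq:K}
 K_t:=X_t-X_0-\int_0^tF(X_r)\,dr-\zeta_{0,t}
\end{align}
has the following property. Whenever $(c^j)\subset C_b^\infty$ is bounded in
$\mathcal C^\gamma$ and tends to $b$ in $\mathcal C^{\gamma-1}$, the integrals
$\int_0^\cdot c^j(X_r)\,dr$ tend to $K$ uniformly on $[0,T]$, in probability.
\end{definition}

\subsection{Structural assumptions}

Throughout the paper, $\gamma<1$ and
\begin{align}\label{eq:sub}
 (1-\gamma)H<\tfrac12,\qquad(2-\gamma)H<1.
\end{align}
The exponents $\alpha:=1+(\gamma\wedge0)H$ and $\beta:=1-(1-\gamma)H$ then
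satisfy
\begin{align}\label{eq:exponents}
 \alpha\ge\beta>\tfrac12,\qquad\alpha-H>(1-\gamma)H.
\end{align}
For $\gamma\ge0$, the last inequality is the second condition in
\eqref{eq:sub}. For $\gamma<0$, it follows from the first, since
$\alpha-H=\beta$.

\begin{assumption}[Drifts]\label{ass:drift}
We have $\|b\|_{\mathcal C^\gamma}\le\Xi$ and $F\in C^1(\R^d;\R^d)$. There are
$k>1$, $\kappa_1>0$ and $\kappa_2,\kappa_3,\kappa_4\ge0$ such that, for all
$x,z\in\R^d$,
\begin{gather*}
 \langle F(x),x\rangle\le-\kappa_1|x|^{k+1}+\kappa_2,\qquad
 \langle\nabla F(x)z,z\rangle\le\kappa_4|z|^2,\\
 |F(x)|\le\kappa_3(1+|x|^k),\qquad|\nabla F(x)|\le\kappa_3(1+|x|^{k-1}).
\end{gather*}
\end{assumption}

\begin{assumption}[Data]\label{ass:data}
The variable $X_0$ and the continuous path $V$ are $\mathcal F_0$-measurable.
Both $X_0$ and $[V]_{C^{H-\eps}}$ have finite moments of all orders, for every
$\eps\in(0,H)$.
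\end{assumption}

\subsection{Regularising flow, local scale, and solution classes}

The regularising flow is the pathwise solution of
\[
 \phi^{s,x}_t=x+\int_s^tF(\phi^{s,x}_r)\,dr+\zeta_{s,t},\qquad t\in[s,T].
\]
By \eqref{eq:restart}, this is the process denoted by
$\phi^{s,x,V+\bar B^{t_0,s}}$ in \cite{DHL26}. For $\eps\in(0,H)$, the local
scale $\tau_s$ is defined by
\[
 \tau_s:=\bigl(1\vee[w^s]_{C^{H-\eps}(I_s)}\bigr)^{-1/\chi_\eps},\qquad
 \chi_\eps:=H-\eps+\frac1{k-1},\qquad I_s:=[s,(s+1)\wedge T].
\]

\begin{definition}\label{def:classes}
A solution $X$ is in $\mathcal V(<\infty)$ if
$[X-\zeta]_{C^{1/2}L_m}<\infty$ for all $m\in[2,\infty)$. It is in
$\mathcal V_\eps(\infty)$ if, for each $m$ with $2\le m\le8((k-2)\vee1)$, there
is a constant $C$ such that, whenever $0\le s<t\le T$ and $t-s\le1$,
\begin{align}\label{eq:class}
 \ind_{\{t-s\le\tau_s\}}
 \bigl(\EE^s|X_t-\phi^{s,X_s}_t|^m\bigr)^{1/m}\le C(t-s)^\alpha
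 \qquad\text{almost surely.}
\end{align}
\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:sub} and Assumptions~\ref{ass:drift}
and~\ref{ass:data} hold.
\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{eq:sde} has a solution $X$ that lies in
$\mathcal V(<\infty)$ and in $\mathcal V_\eps(\infty)$ for every
$\eps\in(0,H)$.
\item For all $m\in[2,\infty)$ and $\eps\in(0,H)$, there are $q\ge m$ and $C$,
independent of $X_0$ and $V$, such that
\begin{align}\label{eq:reg}
 [X-V-B]_{C^\alpha L_m}\le
 C\bigl(1+\|X_0\|_{L_q}+\|[V]_{C^{H-\eps}}\|_{L_q}\bigr)^C.
\end{align}
\item Let $Y$ be a solution with the same $X_0$, $V$ and $W$. If
$Y\in\mathcal V_\eps(\infty)$ for some $\eps\in(0,H)$, or if
$[Y-V-B]_{C^\alpha L_2}<\infty$, then $X$ and $Y$ are indistinguishable.
\end{enumerate}
\end{theorem}

\begin{remark}
In addition to these hypotheses, \cite[Theorem~2.8]{DHL26} assumes
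\eqref{eq:compat}, smoothness of $F$ with bounds on $\lfloor-\gamma\rfloor+5$
derivatives, and sub-Gaussian H\"older seminorms for $V$. Its uniqueness
statement also restricts the range of $\eps$ and asks $Y$ to be bounded in
$L_{4+\delta_0}$ for some $\delta_0>0$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Heat kernel and Gaussian estimates}

For $\delta$ in a bounded subset of $(0,\infty)$, the standard heat kernel
bounds read
\begin{align}\label{eq:heat}
 \|P_\delta f\|_\infty\lesssim\delta^{(\nu\wedge0)/2}\|f\|_{\mathcal C^\nu},
 \qquad
 \|\nabla P_\delta f\|_\infty\lesssim\delta^{(\nu-1)/2}\|f\|_{\mathcal C^\nu},
 \qquad\nu<1.
\end{align}
In particular,
$\|\nabla f\|_{\mathcal C^{\gamma-1}}\lesssim\|f\|_{\mathcal C^\gamma}$. The
functions $b^n:=P_{1/n}b\in C_b^\infty$ satisfy
$\|b^n\|_{\mathcal C^\gamma}\le\Xi$ and tend to $b$ in $\mathcal C^{\gamma-1}$.

We use Kolmogorov's criterion in the following form \cite[Appendix~A]{FV}: for
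a continuous process $Z$ and $0<\eta'<\eta-1/m$,
\begin{align}\label{eq:kolm}
 \|[Z]_{C^{\eta'}(I)}\|_{L_m}\lesssim[Z]_{C^\eta(I;L_m)},
\end{align}
uniformly over intervals $I\subset[0,T]$.

An increment of $B$ has no more variance than the corresponding increment of
fractional Brownian motion, so $\|B_{u,v}\|_{L_m}\lesssim(v-u)^H$ for all $m$.
The same bound holds for $\bar B^s_{u,v}=\EE^sB_{u,v}$ when $s\le u\le v$. By
\eqref{eq:kolm}, $\sup_{[0,T]}|B|$ has all moments, and
\begin{align}\label{eq:history}
 \sup_s\|[w^s]_{C^{H-\eps}(I_s)}\|_{L_q}\lesssim1+\|[V]_{C^{H-\eps}}\|_{L_q},
 \qquad q<\infty.
\end{align}

\subsection{Stochastic sewing}

Write $\delta A_{u,c,v}:=A_{u,v}-A_{u,c}-A_{c,v}$.

\begin{lemma}[{\cite[Theorem~2.1]{Le}}]\label{lem:ssl}
Let $m\ge2$, $\varsigma_1>1$ and $\varsigma_2>1/2$. For $s\le u\le v\le t$, let
$A_{u,v}\in L_m$ be $\mathcal F_v$-measurable, and suppose that, for all
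$c\in[u,v]$,
\[
 \|\EE^u\delta A_{u,c,v}\|_{L_m}\le\Gamma_1(v-u)^{\varsigma_1},\qquad
 \|\delta A_{u,c,v}\|_{L_m}\le\Gamma_2(v-u)^{\varsigma_2}.
\]
Up to modification, there is exactly one adapted $L_m$-valued process
$\mathcal Y$ with $\mathcal Y_s=0$ such that, for some $C_1,C_2<\infty$ and all
$s\le u\le v\le t$,
\begin{align*}
 \|\mathcal Y_{u,v}-A_{u,v}\|_{L_m}
 &\le C_1(v-u)^{\varsigma_1}+C_2(v-u)^{\varsigma_2},\\
 \|\EE^u(\mathcal Y_{u,v}-A_{u,v})\|_{L_m}&\le C_1(v-u)^{\varsigma_1}.
\end{align*}
One can take $C_i=C\Gamma_i$, with $C$ depending only on
$m,\varsigma_1,\varsigma_2$ and the dimension.
\end{lemma}

The next lemma is our only use of sewing. Without the truncation in
\eqref{eq:trunc}, it is a standard estimate; see \cite[Proposition~4.5]{GHR}
and \cite[Proposition~3.3]{DHL25}. Truncated moments have been used in sewing
arguments before, to cope with the heavy tails of L\'evy noise \cite{BDG}.

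\begin{lemma}[Averaging]\label{lem:avg}
Let $\nu<0$ satisfy $-\nu H<1/2$ and $(1-\nu)H<1$. Let $a>-\nu H$, $m\ge2$ and
$[s,t]\subset[0,T]$. Let $g$ be an $\mathcal F_0$-measurable continuous path,
and let $\psi$ be a continuous adapted process with
\begin{align}\label{eq:trunc}
 \Bigl\|1\wedge\frac{|\psi_{u,v}|}{(v-u)^H}\Bigr\|_{L_m}\le\Gamma(v-u)^a,
 \qquad s\le u<v\le t.
\end{align}
Then, for every $f\in C_b^\infty$,
\[
 \Bigl\|\int_s^tf(g_r+\psi_r+B_r)\,dr\Bigr\|_{L_m}
 \le C\|f\|_{\mathcal C^\nu}(t-s)^{1+\nu H}\bigl(1+\Gamma(t-s)^a\bigr),
\]
with $C$ independent of $g$ and $\psi$.
\end{lemma}

\begin{proof}
Assume that $\|f\|_{\mathcal C^\nu}=1$. Given $\mathcal F_c$, the variable
$B_r$, $r>c$, is Gaussian with covariance $\frac{c_H^2}{2H}(r-c)^{2H}I_d$. For
$\mathcal F_c$-measurable $\xi$ and $\xi'$, \eqref{eq:heat} therefore gives
\begin{align}\label{eq:smoothing}
\begin{split}
 |\EE^cf(\xi+B_r)|&\lesssim(r-c)^{\nu H},\\
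 |\EE^c[f(\xi+B_r)-f(\xi'+B_r)]|&\lesssim(r-c)^{(\nu-1)H}|\xi-\xi'|.
\end{split}
\end{align}
Both singularities are integrable. Set
$A_{u,v}:=\int_u^v\EE^uf(g_r+\psi_u+B_r)\,dr$. By the first bound, $|A_{u,v}|$
and $|\delta A_{u,c,v}|$ are at most $C(v-u)^{1+\nu H}$. Next,
\[
 \EE^u\delta A_{u,c,v}
 =\EE^u\int_c^v\EE^c\bigl[f(g_r+\psi_u+B_r)-f(g_r+\psi_c+B_r)\bigr]\,dr.
\]
Taking the better of the two bounds in \eqref{eq:smoothing}, the integral is at
most
\[
 C(v-u)^{1+\nu H}\Bigl(1\wedge\frac{|\psi_{u,c}|}{(v-u)^H}\Bigr)
 \le C(v-u)^{1+\nu H}\Bigl(1\wedge\frac{|\psi_{u,c}|}{(c-u)^H}\Bigr)
\]
in absolute value. Hence
$\|\EE^u\delta A_{u,c,v}\|_{L_m}\lesssim\Gamma(v-u)^{1+\nu H+a}$, and
Lemma~\ref{lem:ssl} applies with $\varsigma_1=1+\nu H+a$ and
$\varsigma_2=1+\nu H$.

It remains to identify the sewn process with
$\mathcal Y:=\int_s^\cdot f(g_r+\psi_r+B_r)\,dr$. We have
$|\mathcal Y_{u,v}-A_{u,v}|\le2\|f\|_\infty(v-u)$. Since $f$ is bounded and
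Lipschitz, \eqref{eq:trunc} also gives
\[
 \|\EE^u(\mathcal Y_{u,v}-A_{u,v})\|_{L_m}
 \le C_f\int_u^v\|1\wedge|\psi_{u,r}|\|_{L_m}\,dr\le C_f'\,\Gamma(v-u)^{1+a}.
\]
As $\varsigma_2\le1$ and $\varsigma_1\le1+a$, the uniqueness statement in
Lemma~\ref{lem:ssl} identifies $\mathcal Y$. Its estimate on $[s,t]$ is the
claim.
\end{proof}

\subsection{Linear Young equations}

Fix $p\in(1/\beta,2)$. We write $|E|_{p;J}$ for the $p$-variation seminorm of a
path $E$ on an interval $J$, and $|E|_p$ when $J=[0,T]$. The following two
facts are classical; compare \cite[Appendix~A]{FV} and the appendices of
\cite{GG}.

\begin{lemma}\label{lem:young}
\begin{enumerate}[label=(\roman*)]
\item Every continuous process $E$ satisfies
$\EE|E|_p\lesssim[E]_{C^\beta L_2}$.
\item Let $Z$, $E$ and the matrix-valued path $A$ be continuous, with $E_0=0$
and $Z_t=\int_0^tA_rZ_r\,dr+E_t$. If $L:=\int_0^\cdot A_r\,dr$, then
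$\sup_{[0,T]}|Z|\le C\exp(C|L|_p^p)\,|E|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathcal D_n$ be the partition of $[0,T]$ into $2^n$ equal intervals.
Up to its endpoints, any interval is a union of non-overlapping dyadic
intervals, with at most two from each $\mathcal D_n$. Decompose every interval
of a partition in this way. Continuity and Minkowski's inequality give
\[
 |E|_p\le2\sum_{n\ge0}\Bigl(\sum_{[u,v]\in\mathcal D_n}|E_{u,v}|^p\Bigr)^{1/p}.
\]
The $n$-th term has expectation at most $C2^{n(1/p-\beta)}[E]_{C^\beta L_2}$,
and these bounds are summable.

(ii) We may assume that $|E|_p<\infty$, and then $|Z|_p<\infty$. Since $p<2$,
Young's inequality \cite[Chapter~6]{FV} states that
$|\int_u^vA_rZ_{u,r}\,dr|\le c_p|L|_{p;[u,v]}|Z|_{p;[u,v]}$. Together with
$Z_{u,v}=L_{u,v}Z_u+\int_u^vA_rZ_{u,r}\,dr+E_{u,v}$, it gives, on any
$J=[s,t]$,
\[
 |Z|_{p;J}\le|L|_{p;J}\bigl(|Z_s|+(1+c_p)|Z|_{p;J}\bigr)+|E|_p.
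\]
If $|L|_{p;J}\le(2+2c_p)^{-1}$, then $|Z|_{p;J}\le|Z_s|+2|E|_p$, and so
$\sup_J|Z|+2|E|_p\le2(|Z_s|+2|E|_p)$. The map $J\mapsto|L|_{p;J}^p$ is
continuous and superadditive, so $[0,T]$ splits into at most $1+C|L|_p^p$ such
intervals. Iterating from $Z_0=0$ proves the claim.
\end{proof}

\section{The regularising flow}\label{sec:flow}

We need two deterministic estimates. The first is the usual coming down from
infinity; compare \cite{BCMW} and \cite[Lemma~4.3]{DHL26}.

\begin{lemma}\label{lem:flow}
Let $[s,t]\subset[0,T]$, let $\xi,\tilde\xi$ be continuous, and suppose that,
on $[s,t]$,
\[
 y_r=y_s+\int_s^rF(y_u)\,du+\xi_{s,r},\qquad
 \tilde y_r=\tilde y_s+\int_s^rF(\tilde y_u)\,du+\tilde\xi_{s,r}.
\]
With $M:=\sup_{r\in[s,t]}|\xi_{s,r}|$ and
$\eta_r:=\tilde\xi_{s,r}-\xi_{s,r}$, we have
\begin{align}
 |y_t|&\lesssim1+M+\min\bigl\{|y_s|,\,(t-s)^{-\frac1{k-1}}\bigr\},
 \label{eq:down}\\
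 |\tilde y_t-y_t-\eta_t|&\lesssim|\tilde y_s-y_s|
 +\int_s^t(1+|y_r|+|\tilde y_r|)^{k-1}|\eta_r|\,dr.\label{eq:compare}
\end{align}
\end{lemma}

\begin{proof}
The path $z:=y-\xi_{s,\cdot}$ is $C^1$, and
\[
 \langle z,\dot z\rangle
 \le-\kappa_1|y|^{k+1}+\kappa_2+\kappa_3M(1+|y|^k).
\]
Choose $C_0\ge2$ large. Whenever $|z|\ge C_0(1+M)$, we have $|y|\ge|z|/2$, and
the right-hand side is at most $-\frac{\kappa_1}2|y|^{k+1}$. Thus
$\frac d{dr}|z|\le-c|z|^k$ at such times, for some $c>0$. In particular, $|z|$
cannot cross the level $C_0(1+M)$ upwards. So either $|z_t|\le C_0(1+M)$, or
the differential inequality holds on all of $[s,t]$. In the second case,
$|z_t|\le|y_s|$ and $|z_t|^{1-k}\ge c(k-1)(t-s)$. This proves \eqref{eq:down}.

Now let $z:=\tilde y-y-\eta$. Then $\dot z=A(z+\eta)$, where
$A:=\int_0^1\nabla F(y+\theta(\tilde y-y))\,d\theta$. Hence
$\langle z,\dot z\rangle\le\kappa_4|z|^2+|z|\,|A|\,|\eta|$, with
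$|A|\lesssim(1+|y|+|\tilde y|)^{k-1}$. Gr\"onwall's inequality gives
\eqref{eq:compare}.
\end{proof}

Since $F$ is locally Lipschitz, \eqref{eq:down} shows that the flow is globally
defined. The same holds for the classical solution of \eqref{eq:sde} when
$b\in C_b^\infty$, as one sees by including $\int b(X_r)\,dr$ in $\xi$. By
\eqref{eq:compare}, $x\mapsto\phi^{s,x}_t$ is Lipschitz.

\section{A priori estimates}\label{sec:apriori}

\subsection{A priori estimates for smooth drifts}

In this subsection, $b\in C_b^\infty$ and $\|b\|_{\mathcal C^\gamma}\le\Xi$. We
begin with deterministic data.

\begin{proposition}\label{prop:key}
Let $m\ge2$, $0<h\le1\wedge T$ and $x\in\R^d$. Let $w\in C([0,h];\R^d)$ be
deterministic with $w_0=0$, and set
$\Lambda:=1\vee h^{1/(k-1)}\sup_{[0,h]}|w|$. Let $X$ and $\phi$ solve
\begin{gather*}
 X_t=x+\int_0^tF(X_r)\,dr+K_t+w_t+B_t,\qquad K_t:=\int_0^tb(X_r)\,dr,\\
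 \phi_t=x+\int_0^tF(\phi_r)\,dr+w_t+B_t.
\end{gather*}
Then, with $C$ independent of $x$, $w$ and $h$,
\[
 \|K_h\|_{L_m}+\|X_h-\phi_h\|_{L_m}\le C\Lambda^Ch^\alpha.
\]
\end{proposition}

\begin{proof}
Let $y$ be the deterministic solution of $y_t=x+\int_0^tF(y_r)\,dr+w_t$. Put
\[
 \rho_r:=r^{-\frac1{k-1}},\qquad N:=[K]_{C^{1/2}([0,h])},\qquad
 B^*:=\sup_{[0,h]}|B|,\qquad R:=B^*+N^{\frac2{k+1}}.
\]
Note that $N\le\|b\|_\infty$, so $N$ has finite moments.

\smallskip\noindent\emph{Step 1: size of the solutions.}
For $r\in(0,h]$, apply \eqref{eq:down} on $[r-\ell,r]$ with
$\ell:=r\wedge N^{-2(k-1)/(k+1)}$. We have $\ell^{-1/(k-1)}\le\rho_r+R$. On this
interval, the increments of $K$ are at most $N\ell^{1/2}\le N^{2/(k+1)}$, and
$|w|\le\Lambda\rho_r$. Therefore
\begin{align}\label{eq:size}
 1+|X_r|+|\phi_r|+|y_r|\lesssim\Lambda\rho_r+R.
\end{align}

\smallskip\noindent\emph{Step 2: the dependence on $N$ is at most quadratic.}
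We claim that
\begin{align}\label{eq:quadratic}
 |F(X_r)-F(y_r)|\lesssim\Lambda^{2k}\bigl(G_r+Nr^{-1/2}+N^2\bigr),
\end{align}
where
\[
 G_r:=1+(B^*)^k+\frac1r\Bigl(|B_r|+\int_0^r|B_u|\,\frac{du}u\Bigr),
 \qquad\text{so that}\qquad\|G_r\|_{L_m}\lesssim r^{H-1}.
\]
If $R>\rho_r$, then \eqref{eq:size} bounds $|F(X_r)|+|F(y_r)|$ by
$C(\Lambda R)^k$, and $R^k\lesssim1+(B^*)^k+N^2$. If $R\le\rho_r$, then
\eqref{eq:size} gives $(1+|X_u|+|y_u|)^{k-1}\lesssim\Lambda^{k-1}/u$ for every
$u\le r$. Using \eqref{eq:compare} with $\eta=B+K$, we get
\[
 |F(X_r)-F(y_r)|\lesssim\frac{\Lambda^{k-1}}r|X_r-y_r|
 \lesssim\frac{\Lambda^{2k-2}}r\Bigl(|\eta_r|+\int_0^r|\eta_u|\,\frac{du}u\Bigr).
\]
Since $|\eta_u|\le|B_u|+Nu^{1/2}$, the claim follows in this case too.

\smallskip\noindent\emph{Step 3: truncation and closure.}
We show that, for every $m\ge2$,
\begin{align}\label{eq:closed}
 \|N\|_{L_m}+[K]_{C^\alpha([0,h];L_m)}\le C\Lambda^C.
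\end{align}
For $\gamma\ge0$, this is immediate from $\|b\|_\infty\le\Xi$. Let $\gamma<0$.
We may assume that $1/m<\alpha-1/2$. By \eqref{eq:sub}, $0<-\gamma H<1/2-H$, so
we can choose $\vartheta\in(0,1)$ with
\[
 a:=\vartheta\bigl(\tfrac12-H\bigr)>-\gamma H.
\]
Write $X=y+\psi+B$, where $\psi=K+\int_0^\cdot(F(X_r)-F(y_r))\,dr$. For
$0<u<v\le h$, set $\delta:=v-u$ and $z:=N\delta^{1/2}$. Integrating
\eqref{eq:quadratic} gives
\[
 |\psi_{u,v}|\lesssim\Lambda^{2k}\Bigl(\int_u^vG_r\,dr+z+z^2\Bigr).
\]
The truncation removes the square:
\[
 1\wedge\frac{z+z^2}{\delta^H}\le2\Bigl(\frac z{\delta^H}\Bigr)^\vartheta
 =2N^\vartheta\delta^a.
\]
Indeed, this is trivial if $z\ge\delta^H$, and otherwise $z^2\le z$ and
$z/\delta^H\le1$.

Suppose now that $0<s<t\le h$ with $t-s\le s$, and that $[u,v]\subset[s,t]$.
Since $a\le1-H$,
\[
 \delta^{-H}\Bigl\|\int_u^vG_r\,dr\Bigr\|_{L_m}
 \lesssim\Bigl(\frac\delta s\Bigr)^{1-H}\le\Bigl(\frac\delta{t-s}\Bigr)^a.
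\]
Hence \eqref{eq:trunc} holds on $[s,t]$ with
$\Gamma=C\Lambda^{2k}\bigl((t-s)^{-a}+\|N\|_{L_m}^\vartheta\bigr)$.
Lemma~\ref{lem:avg}, with $g=y$, $f=b$ and $\nu=\gamma$, yields
\begin{align}\label{eq:sublinear}
 \|K_{s,t}\|_{L_m}\lesssim\Lambda^{2k}\bigl(1+\|N\|_{L_m}^\vartheta\bigr)(t-s)^\alpha.
\end{align}
An arbitrary interval $[s,t]\subset[0,h]$ can be cut at the points
$s+2^{-j}(t-s)$, $j\ge1$. Each piece is no longer than its distance from zero,
so \eqref{eq:sublinear} applies to it. Summing the geometric series extends
\eqref{eq:sublinear} to all $0\le s<t\le h$. By \eqref{eq:kolm},
\[
 \|N\|_{L_m}\lesssim\Lambda^{2k}\bigl(1+\|N\|_{L_m}^\vartheta\bigr).
\]
As $\|N\|_{L_m}$ is finite and $\vartheta<1$, we conclude that
$\|N\|_{L_m}\lesssim\Lambda^{2k/(1-\vartheta)}$. Inserting this in
\eqref{eq:sublinear} proves \eqref{eq:closed}.

\smallskip\noindent\emph{Step 4: comparison with the flow.}
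By \eqref{eq:compare} with $\eta=K$, by \eqref{eq:size}, and since
$\rho_r\ge1$,
\[
 |X_h-\phi_h|\lesssim|K_h|+(\Lambda+R)^{k-1}\int_0^h|K_r|\,\frac{dr}r.
\]
By \eqref{eq:closed}, $\|R\|_{L_q}\le C\Lambda^C$ for each $q<\infty$, and
$\|K_r\|_{L_{2m}}\le C\Lambda^Cr^\alpha$. The Cauchy--Schwarz inequality
finishes the proof.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $X$ be the classical solution of \eqref{eq:sde} with $b\in C_b^\infty$.
Then \eqref{eq:reg} and \eqref{eq:class} hold for all $m\in[2,\infty)$ and
$\eps\in(0,H)$, with constants that depend on $b$ only through $\Xi$.
\end{corollary}

\begin{proof}
Let $h:=t-s\in(0,1]$. By \eqref{eq:restart}, the processes $X_{s+\cdot}$ and
$\phi^{s,X_s}_{s+\cdot}$ solve the equations of Proposition~\ref{prop:key} with
$x=X_s$, with $w=w^s_{s,s+\cdot}$, and with the noise $B^s_{s+\cdot}$. The first
two are $\mathcal F_s$-measurable, and the noise is independent of
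$\mathcal F_s$. Moreover,
$\Lambda\le1\vee h^{\chi_\eps}[w^s]_{C^{H-\eps}(I_s)}$. Conditioning on
$\mathcal F_s$ therefore gives
\[
 (\EE^s|K_{s,t}|^m)^{1/m}+(\EE^s|X_t-\phi^{s,X_s}_t|^m)^{1/m}
 \le C\bigl(1\vee h^{\chi_\eps}[w^s]_{C^{H-\eps}(I_s)}\bigr)^Ch^\alpha.
\]
On $\{h\le\tau_s\}$, the bracket equals one. This proves \eqref{eq:class}.

Take $L_m$ norms, use \eqref{eq:history}, and split longer intervals into
pieces of length at most one. This bounds $[K]_{C^\alpha L_m}$ by an expression
like the right-hand side of \eqref{eq:reg}, for every $m$. By \eqref{eq:kolm},
every moment of $\sup|K|$ has a bound of the same form. So does every moment of
$\sup|X|$, because \eqref{eq:down} gives
\[
 \sup|X|\lesssim1+|X_0|+\sup|\zeta_{0,\cdot}|+\sup|K|.
\]
Now \eqref{eq:reg} follows from
$(X-\zeta)_{s,t}=K_{s,t}+\int_s^tF(X_r)\,dr$ and the growth of $F$.
\end{proof}

\subsection{Stability estimates}\label{sec:stab}

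We return to a general $b\in\mathcal C^\gamma$. For a continuous adapted
process $Y$, put
\[
 \mathcal N(Y):=[Y-\zeta]_{C^\alpha L_2}.
\]
This functional is convex. Let $X^n$ be the classical solution of
\eqref{eq:sde} with $b$ replaced by $b^n=P_{1/n}b$. By
Corollary~\ref{cor:smooth}, $\sup_n\mathcal N(X^n)<\infty$.

\begin{lemma}\label{lem:occ}
For every continuous adapted $Y$ and every $f\in C_b^\infty$,
\[
 \Bigl[\int_0^\cdot f(Y_r)\,dr\Bigr]_{C^\beta L_2}
 \lesssim(1+\mathcal N(Y))\|f\|_{\mathcal C^{\gamma-1}}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:avg} with $g=V$, $\psi=Y-\zeta$, $m=2$, $\nu=\gamma-1$,
$a=\alpha-H$ and $\Gamma=\mathcal N(Y)$. Its conditions on the exponents are
\eqref{eq:sub} and \eqref{eq:exponents}.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $Y^n$ and $E^n$ be continuous adapted processes with $E^n_0=0$ and
\[
 Y^n_t=X_0+\int_0^t(F+b^n)(Y^n_r)\,dr+\zeta_{0,t}+E^n_t.
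\]
If $\sup_n\mathcal N(Y^n)<\infty$ and $[E^n]_{C^\beta L_2}\to0$, then
$\sup_{[0,T]}|Y^n-X^n|\to0$ in probability.
\end{proposition}

\begin{proof}
The difference $Z^n:=Y^n-X^n$ satisfies
\[
 Z^n_t=\int_0^tA^n_rZ^n_r\,dr+E^n_t,\qquad
 A^n_r:=\int_0^1\nabla(F+b^n)(X^n_r+\theta Z^n_r)\,d\theta.
\]
By Lemma~\ref{lem:young}(i), $\EE|E^n|_p\to0$. By Lemma~\ref{lem:young}(ii), it
is therefore enough to show that $|\int_0^\cdot A^n_r\,dr|_p$ is bounded in
probability.

By convexity, $\mathcal N(X^n+\theta Z^n)$ is bounded uniformly in $n$ and
$\theta$. Also, $\|\nabla b^n\|_{\mathcal C^{\gamma-1}}\lesssim\Xi$.
Lemmas~\ref{lem:occ} and~\ref{lem:young}(i) then bound the expected
$p$-variation of the contribution of $\nabla b^n$, uniformly in $n$.

The contribution of $\nabla F$ has total variation at most
$C(1+\sup|X^n|+\sup|Y^n|)^{k-1}$. This is bounded in probability. Indeed,
$\sup|Y^n|\le|X_0|+\sup|\zeta_{0,\cdot}|+|Y^n-\zeta|_p$, and
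$\EE|Y^n-\zeta|_p\lesssim\mathcal N(Y^n)$ since $\alpha\ge\beta$. The same
applies to $X^n$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Existence}

\paragraph{Convergence of the smooth solutions.}
Choose any integers $j(n)\ge n$, and set
\[
 Y^n:=X^{j(n)},\qquad E^n:=\int_0^\cdot(b^{j(n)}-b^n)(Y^n_r)\,dr.
\]
By Lemma~\ref{lem:occ},
$[E^n]_{C^\beta L_2}\lesssim\|b^{j(n)}-b^n\|_{\mathcal C^{\gamma-1}}\to0$.
Proposition~\ref{prop:stab} gives $\sup|X^{j(n)}-X^n|\to0$ in probability. As
the $j(n)$ were arbitrary, $(X^n)$ is Cauchy in probability in
$C([0,T];\R^d)$. Its limit $X$ is continuous and adapted.

\paragraph{Estimates for the limit.}
Pass to a subsequence that converges uniformly, almost surely. Along it,
$\phi^{s,X^n_s}_t\to\phi^{s,X_s}_t$, and $\tau_s$ does not depend on $n$. By
Corollary~\ref{cor:smooth} and Fatou's lemma, in its ordinary and conditional
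forms, $X$ satisfies \eqref{eq:reg} and \eqref{eq:class} for all $m$ and
$\eps$. Since $\alpha>1/2$, we also have $[X-\zeta]_{C^{1/2}L_m}<\infty$ for all
$m$.

\paragraph{The limit is a solution.}
Define $K$ by \eqref{eq:K}. Along the subsequence, the equation for $X^n$ shows
that $\int_0^\cdot b^n(X^n_r)\,dr\to K$ uniformly. For $f\in C_b^\infty$,
Lemmas~\ref{lem:occ} and~\ref{lem:young}(i) give
\[
 \EE\sup_{t\le T}\Bigl|\int_0^t(f-b^n)(X^n_r)\,dr\Bigr|
 \lesssim\|f-b^n\|_{\mathcal C^{\gamma-1}}.
\]
Letting $n\to\infty$ and using Fatou's lemma, we obtain
\[
 \EE\sup_{t\le T}\Bigl|\int_0^tf(X_r)\,dr-K_t\Bigr|
 \lesssim\|f-b\|_{\mathcal C^{\gamma-1}}.
\]
Taking $f=c^j$ verifies Definition~\ref{def:sol}. Parts (i) and (ii) of
Theorem~\ref{thm:main} are proved.

\subsection{Uniqueness}

We first show that the first condition on $Y$ in Theorem~\ref{thm:main}(iii)
implies the second.

\begin{lemma}\label{lem:class}
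If a solution $Y$ with initial condition $X_0$ belongs to
$\mathcal V_\eps(\infty)$ for some $\eps\in(0,H)$, then $\mathcal N(Y)<\infty$.
\end{lemma}

\begin{proof}
For $0<t-s\le1$, put $D_{s,t}:=Y_t-\phi^{s,Y_s}_t$ and
$\Omega_{s,t}:=\{t-s\le\tau_s\}$. We use \eqref{eq:class} with $m=4$, and
\eqref{eq:history} with Markov's inequality. They give
\begin{align}\label{eq:goodbad}
 \|\ind_{\Omega_{s,t}}D_{s,t}\|_{L_4}\lesssim(t-s)^\alpha,\qquad
 \PP(\Omega_{s,t}^c)\le C_M(t-s)^M\quad\text{for every }M>0.
\end{align}
The variable $S:=1+|X_0|+\sup|\zeta_{0,\cdot}|$ has all moments.

Fix $t>0$ and $\lambda\ge1$, and choose $s:=(t-\lambda^{-(k-1)})\vee0$. Then
\eqref{eq:down} gives $|\phi^{s,Y_s}_t|\le C_1(S+\lambda)$ for a constant
$C_1$: use the first entry of the minimum if $s=0$, and the second otherwise.
Since $t-s\le\lambda^{-(k-1)}$ and $4\alpha>2$, \eqref{eq:goodbad} yields
\[
 \PP\bigl(|Y_t|>(2C_1+1)\lambda\bigr)
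 \le\PP(S>\lambda)+\PP(\Omega_{s,t}^c)
 +\lambda^{-4}\|\ind_{\Omega_{s,t}}D_{s,t}\|_{L_4}^4
 \lesssim\lambda^{-2k-2}.
\]
Hence $\sup_t\|Y_t\|_{L_{2k}}<\infty$. By \eqref{eq:down} again,
$|\phi^{s,Y_s}_r|\lesssim S+|Y_s|$ for all $s\le r$. So $\phi^{s,Y_s}_r$ and
$D_{s,t}$ are uniformly bounded in $L_{2k}$.

Finally, for $0<t-s\le1$,
\[
 (Y-\zeta)_{s,t}=\ind_{\Omega_{s,t}}D_{s,t}+\ind_{\Omega_{s,t}^c}D_{s,t}
 +\int_s^tF(\phi^{s,Y_s}_r)\,dr.
\]
In $L_2$, the first term is $O((t-s)^\alpha)$ and the third is $O(t-s)$. The
second is $O(t-s)$ by H\"older's inequality and \eqref{eq:goodbad}, because
$2k>2$. Splitting longer intervals gives $\mathcal N(Y)<\infty$.
\end{proof}

Now let $Y$ be a solution with $\mathcal N(Y)<\infty$, and let $K^Y$ be its
drift process \eqref{eq:K}. Set $Y^n:=Y$ and
$E^n:=K^Y-\int_0^\cdot b^n(Y_r)\,dr$. By Definition~\ref{def:sol}, $E^n$ is the
limit in probability of $\int_0^\cdot(b^j-b^n)(Y_r)\,dr$ as $j\to\infty$.
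Lemma~\ref{lem:occ} and Fatou's lemma give
\[
 [E^n]_{C^\beta L_2}\lesssim(1+\mathcal N(Y))\|b-b^n\|_{\mathcal C^{\gamma-1}}
 \longrightarrow0.
\]
By Proposition~\ref{prop:stab}, $X^n\to Y$ uniformly in probability. Therefore
$X$ and $Y$ are indistinguishable, and Theorem~\ref{thm:main} is proved.
\qed

\section{Concluding remarks}

\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{thm:main} answers the question of \cite{DHL26} about
\eqref{eq:compat} as far as existence, uniqueness, regularity and comparison
with the flow are concerned. We do not know whether \eqref{eq:compat} is needed
for the moment stability estimate \cite[Theorem~2.9]{DHL26}. Our argument does
not give that estimate, because the factor $\exp(C|L|_p^p)$ in
Lemma~\ref{lem:young} is only shown to be bounded in probability.
\item The condition $(2-\gamma)H<1$ is used only in Lemma~\ref{lem:occ}. The a
priori estimates of Proposition~\ref{prop:key} and Corollary~\ref{cor:smooth}
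require only $(1-\gamma)H<1/2$.
\end{enumerate}

\end{document}
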